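\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\spec}{\operatorname{spec}}

\title{An Elimination Method for Determining the Quantum Minors in Prime Ideals of Quantum Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casteels proved that a quantum minor lies in a torus-invariant prime ideal of $\mathcal{O}_q(\mathcal{M}_{m,n}(\K))$ exactly when the Cauchon graph of the ideal contains no corresponding system of vertex-disjoint paths. We give a short proof by Gaussian elimination over a division ring: invertible submatrices and path systems obey the same recursion when one square is removed from the diagram. The proof uses no path weights, no quantum Lindstr\"om lemma and no restoration algorithm. It applies to every prime ideal, over any field, when $q$ is not a root of unity.
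\end{abstract}

\section{Introduction}

Let $\K$ be a field, let $q\in\K^*$ not be a root of unity, and let $\A=\mathcal{O}_q(\mathcal{M}_{m,n}(\K))$ be the algebra of $m\times n$ quantum matrices.

By the work of Goodearl and Letzter \cite{gl}, the prime spectrum of $\A$ is organized around the finitely many primes that are invariant under the torus $\mathcal{H}=(\K^*)^{m+n}$. Cauchon \cite{cauchon1,cauchon2} labelled these $\mathcal{H}$-primes by black and white colourings of an $m\times n$ grid. For $\K=\mathbb{C}$ and $q$ transcendental, Launois showed that they are generated by quantum minors \cite{launois1} and gave an algorithm for finding the minors \cite{launois2}.

Casteels \cite{casteels1} then showed, in characteristic zero and for transcendental $q$, that a quantum minor belongs to an $\mathcal{H}$-prime if and only if a graph drawn on the diagram lacks a certain system of disjoint paths. His proof identifies the output of Launois' algorithm with a matrix of sums of noncommuting path weights. It establishes commutation rules for these weights, deduces a $q$-analogue of Lindstr\"om's Lemma \cite{lind}, and finally rules out cancellation in the resulting sum. The path model was developed further in \cite{casteels2}, and quantum Lindstr\"om lemmas for other networks appear in \cite{dk,zzz}. Launois, Lenagan and Nolan \cite{lln} proved the path criterion for quantum Grassmannians, with $q$ any non-root of unity, through a path interpretation of ``pseudo quantum minors''.

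The purpose of this paper is to prove Casteels' criterion (Theorem~\ref{main}) without computing any minor. A quantum minor lies in a prime $P$ exactly when the corresponding submatrix is singular over the division ring $\Frac(\A/P)$. Over this ring, Cauchon's algorithm is a sequence of elimination steps, one for each white square. A single step affects the invertible submatrices in the same way that the removal of a single vertex affects the path systems, and the theorem follows by induction. Cancellation has to be excluded only once, and the reason is brief: \emph{an element $y$ with $yw=q^2wy$ cannot equal $-w$ when $w\neq0$.} Apart from linear algebra, we import only the complete primeness of $P$, the quantum Laplace expansion, and the construction of Cauchon that defines the diagram of $P$.

The closest earlier method is that of Goodearl, Launois and Lenagan \cite[Section 3]{gll}. They also run the algorithm over a division ring and follow the vanishing of minors from one step to the next, using identities among quantum minors and an $\mathcal{H}$-invariance property. Padding a partial matrix with zeros, as we do, is the convention behind the pseudo quantum minors of \cite{lln}. Separating terms by their commutation with the last variable is a familiar device in this subject; compare \cite[Section 5]{tauvel}. Finally, the graphs go back to Postnikov \cite{postnikov}, and our recursion has the form of the rule for adding a bridge to a planar network in total positivity (see \cite{lam}). What we add is the passage from minors to invertibility, which reduces the inductive step to Lemma~\ref{matrixstep}.

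\section{Background}

\subsection{Basic Definitions}

\begin{notation}
We adopt the following conventions.
\begin{itemize}
\item We put $[n]=\{1,\ldots,n\}$, and write $I+s$ and $I-s$ for $I\cup\{s\}$ and $I\setminus\{s\}$.
\item The submatrix of $M$ with rows $I$ and columns $J$ is $M[I,J]$. An \emph{index pair} is a pair $(I,J)$ with $I\subseteq[m]$, $J\subseteq[n]$ and $|I|=|J|$.
\item The elements of $[m]\times[n]$ are called \emph{squares} and are placed like the entries of a matrix. They are ordered lexicographically by $\prec$, and ``last'' refers to this order. The successor of a square $p$ is $p^+$, where $(m,n)^+=(m,n+1)$.
\item For a $k\times k$ matrix $M$ we put
\[{\det}_q M=\sum_{\sigma\in S_k}(-q)^{\ell(\sigma)}M[1,\sigma(1)]\cdots M[k,\sigma(k)],\]
where $\ell(\sigma)$ counts inversions. The empty matrix is invertible and has $\det_q$ equal to $1$.
\end{itemize}
\end{notation}

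\begin{definition}\label{qmatrix}
A matrix $(x_{i,j})$ over a $\K$-algebra is a \emph{quantum matrix} if, whenever $i<k$ and $j<l$, the entries of each row and of each column satisfy
\[x_{i,j}x_{i,l}=q\,x_{i,l}x_{i,j},\qquad x_{i,j}x_{k,j}=q\,x_{k,j}x_{i,j},\]
and moreover
\[x_{i,l}x_{k,j}=x_{k,j}x_{i,l},\qquad x_{i,j}x_{k,l}-x_{k,l}x_{i,j}=(q-q^{-1})\,x_{i,l}x_{k,j}.\]
The algebra $\A$ is generated by the entries of an $m\times n$ matrix $X$ subject to these relations. Its \emph{quantum minors} are the elements $\det_qX[I,J]$. The torus $\mathcal{H}$ acts on $\A$ by rescaling the rows and columns of $X$.
\end{definition}

The algebra $\A$ is a Noetherian domain and its prime ideals are completely prime \cite[Theorem 3.2]{gl94}. Thus $\A/P$ has a division ring of fractions for every prime $P$.

Submatrices of quantum matrices are quantum matrices. For a $k\times k$ quantum matrix $M$, the quantum Laplace expansion \cite[Corollary 4.4.4]{pw} reads
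\begin{equation}\label{laplace}
MM^\sharp=({\det}_qM)\,\mathrm{Id},\qquad M^\sharp[i,j]=(-q)^{i-j}\,{\det}_qM\bigl[[k]-j,\,[k]-i\bigr].
\end{equation}

We use elementary linear algebra over a division ring. A square matrix is invertible if and only if it has a right inverse, and this holds if and only if it annihilates no nonzero column. The rank of a matrix is the size of its largest invertible submatrix. Invertibility is unaffected by permuting rows or columns, by adding a left multiple of one row to another, and by adding a right multiple of one column to another. These operations give the Schur complement rules for a square matrix $N=\left[\begin{smallmatrix}A&u\\ v&d\end{smallmatrix}\right]$ in which $d$ is a single entry:
\begin{enumerate}
\item[(S1)] if $d\neq0$, then $N$ is invertible if and only if $A-ud^{-1}v$ is;
\item[(S2)] if $A$ is invertible, then $N$ is invertible if and only if $d\neq vA^{-1}u$.
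\end{enumerate}

\subsection{Cauchon Diagrams}\label{diagrams}

We recall how Cauchon attaches a diagram to a prime ideal. The sources are \cite[Sections 3.2 and 4.3]{cauchon1} and \cite{cauchon2}; there is a summary in \cite[Section 2]{casteels2}.

Put $X^{(m,n+1)}=X$. Going through the squares $p=(s,t)$ in decreasing order, let $\tau_p=X^{p^+}[s,t]$, which is a nonzero element of $\Frac(\A)$, and define
\begin{equation}\label{dda}
X^{p}[i,j]=\begin{cases}
X^{p^+}[i,j]-X^{p^+}[i,t]\,\tau_p^{-1}\,X^{p^+}[s,j]&\text{if $i<s$ and $j<t$,}\\
X^{p^+}[i,j]&\text{otherwise.}
\end{cases}
\end{equation}
The entry in position $p$ remains equal to $\tau_p$ from step $p$ onwards. Let $\A^p$ be the algebra generated by the entries of $X^p$. It is presented by the relations of Definition~\ref{qmatrix}, except that the right side of the last relation becomes $0$ when $(k,l)\succeq p$. In particular, $\A^{(1,1)}$ is a quantum affine space in the $\tau_p$, and for $(i,j)\prec p=(s,t)$ we have
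\begin{equation}\label{pivot}
X^p[i,j]\,\tau_p=\begin{cases}q\,\tau_p\,X^p[i,j]&\text{if $i=s$ or $j=t$,}\\ \tau_p\,X^p[i,j]&\text{otherwise.}\end{cases}
\end{equation}

The powers of $\tau_p$ form an Ore set in both $\A^{p^+}$ and $\A^p$, and the two localizations coincide. There is also a homomorphism $g_p:\A^p\to\A^{p^+}/\langle\tau_p\rangle$ taking each $X^p[i,j]$ to the class of $X^{p^+}[i,j]$. Given a prime $P$ of $\A$, put $P^{(m,n+1)}=P$ and define a prime $P^p$ of $\A^p$ by
\begin{equation}\label{embedding}
P^p=\begin{cases}
P^{p^+}[\tau_p^{-1}]\cap\A^p&\text{if $\tau_p\notin P^{p^+}$,}\\
g_p^{-1}\bigl(P^{p^+}/\langle\tau_p\rangle\bigr)&\text{if $\tau_p\in P^{p^+}$.}
\end{cases}
\end{equation}
The map $P\mapsto P^{(1,1)}$ is Cauchon's embedding $\psi:\spec(\A)\to\spec(\A^{(1,1)})$.

\begin{definition}
The \emph{diagram} of $P$ has the square $p$ black if $\tau_p\in\psi(P)$, and white otherwise. Its set of white squares is denoted by $W_P$.
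\end{definition}

A \emph{Cauchon diagram} is a colouring in which no black square has both a white square above it and a white square to its left. Cauchon's bijection matches such a colouring $\mathcal{C}$ with the $\mathcal{H}$-prime $J_\mathcal{C}$ for which $\psi(J_\mathcal{C})=\langle\tau_p\mid p\text{ is black in }\mathcal{C}\rangle$. The quotient by this ideal is the quantum affine space in the remaining $\tau_p$, so the diagram of $J_\mathcal{C}$ is $\mathcal{C}$.

\section{Cauchon Graphs}

It is convenient to define the graph for an arbitrary set of squares. Planarity will play no part.

\begin{definition}
For $W\subseteq[m]\times[n]$, the directed graph $\G_W$ has vertex set $W\cup\{r_1,\ldots,r_m\}\cup\{c_1,\ldots,c_n\}$ and the following edges.
\begin{enumerate}
\item For each $i$, list $r_i$ and then the squares of $W$ in row $i$, from right to left. Draw an edge from each member of the list to the next.
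\item For each $j$, list the squares of $W$ in column $j$, from top to bottom, and then $c_j$. Draw an edge from each member of the list to the next.
\end{enumerate}
For an index pair $(I,J)$, an \emph{$(I,J)$-system} is a set of $|I|$ vertex-disjoint directed paths from $R_I=\{r_i\mid i\in I\}$ to $C_J=\{c_j\mid j\in J\}$. We write $\Link(W)$ for the set of index pairs that have a system in $\G_W$.
\end{definition}

When $W$ is the set of white squares of a Cauchon diagram $\mathcal{C}$, this is the Cauchon graph $\G_\mathcal{C}$ of \cite{casteels1} with its weights forgotten. The $(I,J)$-systems are the vertex-disjoint $(R_I,C_J)$-path systems of that paper.

The next operation will govern both graphs and matrices.

\begin{definition}\label{star}
Let $\F$ be a set of index pairs and let $p=(s,t)$ be a square. Then $\F*p$ consists of the index pairs $(I,J)$ that satisfy one of the following.
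\begin{enumerate}
\item We have $s\in I$ and $t\in J$, and $(I-s,J-t)\in\F$.
\item Exactly one of $s\in I$ and $t\in J$ holds, and $(I,J)\in\F$.
\item We have $s\notin I$ and $t\notin J$, and at least one of $(I,J)$ and $(I+s,J+t)$ is in $\F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{graphstep}
If $p=(s,t)$ is the last square of $W$ and $W'=W-p$, then $\Link(W)=\Link(W')*p$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the nearest squares of $W$ above $p$ and to the left of $p$, respectively. No square of $W$ lies below $p$ or to its right. Hence the two graphs differ only in the edges shown here, and these are all the edges at $p$, $r_s$ and $c_t$:
\[
\G_W:\quad\begin{array}{ccccc}&&a&&\\&&\downarrow&&\\ b&\leftarrow&p&\leftarrow&r_s\\&&\downarrow&&\\&&c_t&&\end{array}
\qquad\qquad
\G_{W'}:\quad a\to c_t,\quad r_s\to b.
\]
If $a$ or $b$ does not exist, the edges involving it are absent from both graphs. We follow the three cases of Definition~\ref{star}.

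\emph{Case 1.} In an $(I,J)$-system of $\G_W$, the path from $r_s$ and the path to $c_t$ both contain $p$, so both are $r_s\to p\to c_t$. Removing this path gives a bijection with the $(I-s,J-t)$-systems of $\G_{W'}$.

\emph{Case 2.} If $s\in I$ and $t\notin J$, the path from $r_s$ must begin $r_s\to p\to b$. Shortening this to $r_s\to b$ gives a bijection with the $(I,J)$-systems of $\G_{W'}$. If $s\notin I$ and $t\in J$, shorten $a\to p\to c_t$ to $a\to c_t$ instead.

\emph{Case 3.} The $(I,J)$-systems of $\G_W$ that avoid $p$ are the $(I,J)$-systems of $\G_{W'}$. Any other one contains $a\to p\to b$, and replacing these edges by $a\to c_t$ and $r_s\to b$ gives an $(I+s,J+t)$-system of $\G_{W'}$. Conversely, an $(I+s,J+t)$-system of $\G_{W'}$ has a path ending $a\to c_t$ and a path beginning $r_s\to b$. These paths are distinct, because $b$ lies to the left of column $t$ and no edge points to the right. Joining them through $p$ gives an $(I,J)$-system of $\G_W$.
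\end{proof}

\section{Vertex-Disjoint Path Systems and Invertible Submatrices}

In this section $M$ is an $m\times n$ matrix over a division $\K$-algebra. It need not be a quantum matrix. We write $\Inv(M)$ for the set of index pairs $(I,J)$ such that $M[I,J]$ is invertible.

\begin{definition}
Suppose that $M\neq0$, and let $w=M[s,t]$ be its last nonzero entry, called the \emph{pivot}. The \emph{reduction} of $M$ is the matrix $M'$ given by
\[
M'[i,j]=\begin{cases}
M[i,j]-M[i,t]\,w^{-1}M[s,j]&\text{if $i\neq s$ and $j\neq t$,}\\
0&\text{if $(i,j)=(s,t)$,}\\
M[i,j]&\text{otherwise.}
\end{cases}
\]
We have $M[i,t]=0$ for $i>s$ and $M[s,j]=0$ for $j>t$, so the first line changes only entries with $i<s$ and $j<t$. The nonzero entries of $M'$ therefore precede $(s,t)$, and repeated reduction ends at the zero matrix. Let $W(M)$ be the set of positions of the successive pivots, with $W(0)=\emptyset$.

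We call $M$ \emph{admissible} if every reduction in this sequence satisfies
\begin{equation}\label{admissible}
M'[i,j]\,w=\begin{cases}q\,w\,M'[i,j]&\text{if $i=s$ or $j=t$,}\\ w\,M'[i,j]&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

\begin{lemma}\label{matrixstep}
If $M$ has its pivot $w$ at $p=(s,t)$ and \eqref{admissible} holds, then $\Inv(M)=\Inv(M')*p$.
\end{lemma}

\begin{proof}
Given an index pair $(I,J)$, put
\[A=M'[I-s,J-t],\qquad u=M'[I-s,\{t\}],\qquad v=M'[\{s\},J-t].\]
With row $s$ and column $t$ moved to the end, we have
\[
M[I+s,J+t]=\begin{bmatrix}A+uw^{-1}v&u\\ v&w\end{bmatrix},\qquad
M'[I+s,J+t]=\begin{bmatrix}A&u\\ v&0\end{bmatrix}.
\]
Again we follow the cases of Definition~\ref{star}.

\emph{Case 1.} By (S1), $M[I,J]$ is invertible if and only if $A$ is.

\emph{Case 2.} If $s\in I$ and $t\notin J$, then $M'[I,J]$ is obtained from $M[I,J]$ by subtracting left multiples of the row $v$ from the other rows. If $s\notin I$ and $t\in J$, it is obtained by subtracting right multiples of the column $u$ from the other columns.

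\emph{Case 3.} Put $N(d)=\left[\begin{smallmatrix}A&u\\ v&d\end{smallmatrix}\right]$. By (S1), the matrix $M[I,J]=A+uw^{-1}v$ is invertible if and only if $N(-w)$ is. So we must show that $N(-w)$ is invertible if and only if $A$ or $N(0)$ is.

Suppose first that $A$ is invertible, and put $y=vA^{-1}u$. By \eqref{admissible}, $w$ commutes with $A$, and hence with $A^{-1}$, while $uw=q\,wu$ and $vw=q\,wv$. Thus $yw=q^2wy$. Since $q^2\neq1$ and $w\neq0$, this forces $y\neq-w$. By (S2), $N(-w)$ is invertible.

Suppose now that $A$ is singular, and choose a column $z\neq0$ with $Az=0$. For every $d$,
\[N(d)\begin{bmatrix}z\\0\end{bmatrix}=\begin{bmatrix}0\\ vz\end{bmatrix}.\]
If $vz=0$, then $N(-w)$ and $N(0)$ are both singular. If $vz\neq0$, then $\left[\begin{smallmatrix}0\\ w\end{smallmatrix}\right]$ is a right linear combination of the columns other than the last, and adding it to the last column turns $N(-w)$ into $N(0)$. In either event, $N(-w)$ is invertible if and only if $N(0)$ is.
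\end{proof}

\begin{theorem}\label{linkage}
If $M$ is admissible, then $\Inv(M)=\Link(W(M))$.
\end{theorem}

\begin{proof}
We use induction on $|W(M)|$. If $M=0$, both sides are $\{(\emptyset,\emptyset)\}$. Otherwise the position $p$ of the pivot is the last square of $W(M)$, and $M'$ is admissible with $W(M')=W(M)-p$. By Lemmas~\ref{matrixstep} and~\ref{graphstep},
\[\Inv(M)=\Inv(M')*p=\Link(W(M'))*p=\Link(W(M)).\qedhere\]
\end{proof}

\section{Detecting Vanishing Quantum Minors}

Two routine observations connect Theorem~\ref{linkage} with prime ideals. The first is a form of Cramer's rule. For the wider relation between quantum determinants and linear algebra over division rings, see \cite{kl,pop}.

\begin{lemma}\label{cramer}
A $k\times k$ quantum matrix $M$ over a division $\K$-algebra is invertible if and only if $\det_qM\neq0$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being a convention. If $\det_qM\neq0$, then \eqref{laplace} supplies a right inverse. If $M$ is invertible, its first $k-1$ columns have rank $k-1$, and so contain an invertible submatrix of size $k-1$. By induction $M^\sharp\neq0$. Hence $(\det_qM)\,\mathrm{Id}=MM^\sharp\neq0$.
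\end{proof}

The second observation says that Cauchon's algorithm, read modulo $P$, is repeated reduction. It only unwinds Section~\ref{diagrams}, and is essentially in \cite[Section 5.4]{cauchon1}.

\begin{lemma}\label{modP}
Let $P$ be a prime ideal of $\A$, and let $\overline{X}$ be the image of $X$ over $D=\Frac(\A/P)$. Then $\overline{X}$ is admissible and $W(\overline{X})=W_P$.
\end{lemma}

\begin{proof}
We construct homomorphisms $f_p:\A^p\to D$ with kernel $P^p$, starting from the natural map $f_{(m,n+1)}$. Let $M_p$ denote the matrix $f_p(X^p)$ with its entries in positions $\succeq p$ replaced by zeros. Thus $M_{(m,n+1)}=\overline{X}$ and $M_{(1,1)}=0$.

Suppose that $f_{p^+}$ has been constructed, and put $w_p=f_{p^+}(\tau_p)$. This is the entry of $M_{p^+}$ in position $p$, and all later entries of $M_{p^+}$ are zero.
\begin{itemize}
\item If $w_p=0$, let $f_p$ be $g_p$ followed by the map induced by $f_{p^+}$. Then $f_p(X^p)=f_{p^+}(X^{p^+})$, so $M_p=M_{p^+}$.
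\item If $w_p\neq0$, extend $f_{p^+}$ to $\A^{p^+}[\tau_p^{-1}]$ and let $f_p$ be the restriction to $\A^p$. By \eqref{dda}, $M_p$ is the reduction of $M_{p^+}$. By \eqref{pivot}, this reduction satisfies \eqref{admissible}.
\end{itemize}
In both cases $\ker f_p=P^p$ by \eqref{embedding}. It follows that $\overline{X}$ is admissible, with $W(\overline{X})=\{p\mid w_p\neq0\}$.

In both cases, too, $f_p$ and $f_{p^+}$ agree on every $\tau_{p'}$ with $p'\succeq p$. Hence $f_{(1,1)}(\tau_p)=w_p$ for all $p$. As $\ker f_{(1,1)}=\psi(P)$, we have $w_p\neq0$ exactly when $p\in W_P$.
\end{proof}

We can now deduce the main result.

\begin{theorem}\label{main}
Let $P$ be a prime ideal of $\A$ and let $(I,J)$ be an index pair. Then $\det_qX[I,J]\in P$ if and only if $\G_{W_P}$ has no $(I,J)$-system.

In particular, the $\mathcal{H}$-prime with Cauchon diagram $\mathcal{C}$ contains $\det_qX[I,J]$ if and only if $\G_\mathcal{C}$ has no vertex-disjoint $(R_I,C_J)$-path system.
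\end{theorem}

\begin{proof}
The minor lies outside $P$ exactly when $\det_q\overline{X}[I,J]\neq0$. By Lemma~\ref{cramer}, this means that $(I,J)\in\Inv(\overline{X})$. By Lemma~\ref{modP} and Theorem~\ref{linkage}, $\Inv(\overline{X})=\Link(W_P)$. For the last statement, take $P=J_\mathcal{C}$, whose diagram is $\mathcal{C}$.
\end{proof}

\begin{example}
Take $m=n=2$, with $(1,1)$ as the only black square, and abbreviate index pairs as $I|J$. Adding the white squares in increasing order gives
\begin{align*}
\{\emptyset|\emptyset\}
&\xrightarrow{\,*(1,2)\,}\{\emptyset|\emptyset,\ 1|2\}
\xrightarrow{\,*(2,1)\,}\{\emptyset|\emptyset,\ 1|2,\ 2|1,\ 12|12\}\\
&\xrightarrow{\,*(2,2)\,}\{\emptyset|\emptyset,\ 1|1,\ 1|2,\ 2|1,\ 2|2\}.
\end{align*}
So $\det_qX$ is the only quantum minor in the corresponding $\mathcal{H}$-prime. In the graph, the obstruction to a $(12,12)$-system is that both paths would have to pass through $(2,2)$.
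\end{example}

\section{Concluding Remarks}

The proof also determines ranks. For any $I\subseteq[m]$ and $J\subseteq[n]$, the equality $\Inv(\overline{X})=\Link(W_P)$ shows that the rank of $\overline{X}[I,J]$ over $\Frac(\A/P)$ is the largest number of vertex-disjoint paths from $R_I$ to $C_J$.

Theorem~\ref{linkage} uses only that $q^2\neq1$, and it fails for $q=1$. The rational matrix $\left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right]$ has four pivots, so its graph has a path from $r_1$ to $c_1$, although its $(1,1)$ entry vanishes.

Each $\mathcal{H}$-prime is generated by the quantum minors it contains \cite{launois1,gll,casteels2}, so Theorem~\ref{main} describes a generating set. That generation theorem is a separate result, which we have neither used nor reproved. The same is true of the weighted Lindstr\"om identity of \cite{casteels1}.

\end{document}
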